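\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{\bf The ground state of coupled Gross--Pitaevskii equations in the
Thomas--Fermi limit: the whole miscible range and general traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand to all orders the ground state of two coupled Gross--Pitaevskii
equations with a harmonic trap, in every dimension and for all miscible
parameters. The expansion is uniform through the disk--annulus transition and
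through the collision of the two Thomas--Fermi radii. It extends to any number
of components in arbitrary smooth traps, for an open set of chemical
potentials of full measure.
\end{abstract}

\section{Introduction}

In the Thomas--Fermi limit, the ground state of a trapped Bose--Einstein
condensate converges to a compactly supported function with a square root
singularity. The singularity is smoothed out in a layer of width $\eps^{2/3}$,
governed by the Painlev\'e II equation. This was found formally in
\cite{DPS,FF}. Gallo and Pelinovsky \cite{GP} justified it to all orders for
the harmonic trap, and Karali and Sourdis \cite{KS} treated non-radial traps.

For two components in a harmonic trap, the equations are
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\eps^2\Delta\eta_1+(\mu_1-|x|^2)\eta_1-2\alpha_1\eta_1^3-2\alpha_0\eta_2^2\eta_1=0,\\
\eps^2\Delta\eta_2+(\mu_2-|x|^2)\eta_2-2\alpha_2\eta_2^3-2\alpha_0\eta_1^2\eta_2=0,
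\end{array}\right.\qquad x\in\R^d,
\end{equation}
where all parameters are positive. The mixture is \emph{miscible} if
$\alpha_0^2<\alpha_1\alpha_2$. Put $\theta_j=\alpha_0/\alpha_j$. Gallo
\cite{G} obtained a full asymptotic expansion of the positive solution of
(\ref{sys}) in the miscible case, under assumptions that amount to
\begin{equation}\label{gallo}
d\le3,\qquad \theta_2\mu_2<\mu_1<\mu_2,\qquad \mu_2>\theta_1\mu_1 .
\end{equation}
The limiting supports are then two disks with different radii. For $d=2$,
Aftalion, Noris and Sourdis \cite{ANS} proved uniqueness and estimates of
finite order, for two disks and also for a disk and an annulus. Polo et al.\
\cite{P} derived the leading layers formally in both configurations, and
pointed out that their derivation fails near the transition between them.

In this paper we remove all the restrictions (\ref{gallo}). Our method uses
neither symmetry nor the shape of the supports, so we work with the system
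\begin{equation}\label{gen}
\eps^2\Delta u=q[u]\,u,\qquad q[u]=Gu^2-b(x),\qquad u:\R^d\to[0,\infty)^n .
\end{equation}
Products, quotients and powers of vectors are taken componentwise. The matrix
$G$ is symmetric, with least eigenvalue $\lambda>0$, and
$b\in C^\infty(\R^d;\R^n)$. System (\ref{sys}) is the case
$G=2\left(\begin{smallmatrix}\alpha_1&\alpha_0\\
\alpha_0&\alpha_2\end{smallmatrix}\right)$, $b_j=\mu_j-|x|^2$.

A smooth nonnegative solution in an open set is called \emph{stable} if each
operator $-\eps^2\Delta+q_i[u]$ is nonnegative on test functions. Positive
solutions are stable, because
$\int\eps^2|\nabla\psi|^2+q_i[u]\psi^2=\eps^2\int u_i^2|\nabla(\psi/u_i)|^2$.
We say that $b$ is \emph{confining} if every $b_i$ tends to $-\infty$ at
infinity. In that case there is exactly one stable solution in $\R^d$, and it
minimizes the energy (Proposition \ref{exist}). We call it the \emph{ground
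state}.

\subsection{Calculation of the Thomas--Fermi limit}

For $p\in\R^n$, the function $\frac12\rho\cdot G\rho-p\cdot\rho$ has a unique
minimizer on $[0,\infty)^n$. It is characterized by
\begin{equation}\label{lcp}
\rho\ge0,\qquad w:=G\rho-p\ge0,\qquad \rho w=0 .
\end{equation}
We set $Z_G(p)=\rho-w$, so that $\rho$ and $w$ are the positive and negative
parts of $Z_G(p)$. The map $Z_G$ is piecewise linear, positively homogeneous
and Lipschitz. For $p=b(x)$ we write $\rho(x)$, $w(x)$ and $z(x)=Z_G(b(x))$.
The Thomas--Fermi limit is $\sqrt\rho$. A \emph{turning point} is a point
where some $z_k$ vanishes.

Let $\{1,\dots,n\}=I\cup J\cup K$ be a partition such that $z_i(x)>0$ on $I$
and $z_i(x)<0$ on $J$. The components in $I$ are present near $x$, and those
in $J$ are absent. Eliminating them from (\ref{lcp}) gives
\begin{equation}\label{reduce}
z_K(x)=Z_S(\tilde b(x)),
\end{equation}
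where
$$E=G_{KI}G_{II}^{-1},\qquad S=G_{KK}-EG_{IK},\qquad \tilde b=b_K-Eb_I.$$
The Schur complement $S$ satisfies $\lambda\le S\le\|G\|$.

\subsection{Goal and strategy}

We do not match inner and outer expansions. Instead, we expand the solution
around \emph{every} point $x$, with constants that do not depend on the
distance from $x$ to the turning points. For a polynomial $P:\R^d\to\R^K$, let
$$\Omega_P(\xi,r)=\max_{|y-\xi|\le r}|P(y)-P(\xi)|.$$
Given $\delta\in(0,1]$, we say that $P$ is \emph{$\delta$-admissible} if, for
all $\xi\in\R^d$, $r>0$ and $k\in K$,
\begin{equation}\label{adm}
\max_{|y-\xi|\le r}Z_S(P(y))_k\ \ge\ Z_S(P(\xi))_k+\delta\,\Omega_P(\xi,r).
\end{equation}

\begin{defi}
A point $x$ is \emph{$(m,\delta)$-regular} if there is a partition with
$z_i(x)\ge\delta$ on $I$ and $z_i(x)\le-\delta$ on $J$, such that either
$K=\emptyset$ and $m=1$, or the Taylor polynomial $T$ of degree $m$ of
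$\tilde b(x+\cdot)$ is $\delta$-admissible and $\Omega_T(0,1)\ge\delta$.
\end{defi}

Lemma \ref{criteria} gives simple criteria for regularity. They cover
boundaries that cross or coincide, and points where a hole opens in a support.

At a regular point, we choose a length $\ell$ and set
\begin{equation}\label{scale}
\kappa=\frac{\eps^2}{\ell^2},\qquad P(y)=\frac{T(\ell y)}{\kappa},
\qquad\text{requiring that}\quad \delta\le\Omega_P(0,1)\le\frac1\delta .
\end{equation}
If $m=1$, we always take $\ell=\kappa=\eps^{2/3}$, decreasing $\delta$ if
necessary. In general, for small $\eps$,
\begin{equation}\label{sizes}
\ell^m\lesssim\kappa\lesssim\ell,\qquad
\eps^{2/3}\lesssim\ell\lesssim\eps^{2/(m+2)} .
\end{equation}
We approximate $u(x+\ell y)$ by the function $v^N(y)$ with components
\begin{equation}\label{ansatz}
v^N_K=\sqrt\kappa\sum_{j=0}^N\ell^jU_j,\qquad
v^N_I=\sum_{j=0}^{N+1}\ell^jV_j,\qquad v^N_J=0 .
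\end{equation}
Here $V_0=\sqrt{\rho_I(x)}$, and $U_0$ is the unique positive solution of
\begin{equation}\label{model}
\Delta U=U(SU^2-P(y)),\qquad y\in\R^d
\end{equation}
(see Proposition \ref{profile}). The other terms are given by the linear
recursion (\ref{recV})--(\ref{recU}).

\begin{theo}\label{local}
Let $n,d\ge1$, let $x$ be $(m,\delta)$-regular, and let $u$ be a stable
solution of (\ref{gen}) in $B_1(x)$. Let $N\ge0$, $R\ge1$ and let $\alpha$ be
a multi-index. Then, for $\eps\le\eps_0$ and $|y|\le R$,
\begin{equation}\label{main}
\big|\partial_y^\alpha\big(u_i(x+\ell y)-v_i^N(y)\big)\big|\le
\left\{\begin{array}{ll}
\dfrac{C\kappa\,\ell^{N+1}}{(\kappa+|z_i(x)|)^{1/2}}&\text{if }i\in K,\\[3mm]
C\ell^{N+2}&\text{if }i\notin K.
\end{array}\right.
\end{equation}
The constants $C,\eps_0>0$ depend only on $n,d,m,\delta,N,R,\alpha$ and on
bounds for $G^{\pm1}$ and for a norm $\|b\|_{C^j(B_1(x))}$ of sufficiently
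high order.
\end{theo}

For $m=1$, the profiles $U_j,V_j$ depend on $\eps$ only through the stretched
variable $P(0)=\eps^{-2/3}\tilde b(x)$. Taking $y=0$ then gives a two-scale
expansion of $u(x)$, whose error is at most
\begin{equation}\label{m1}
C\eps^{2(N+2)/3}\big(\eps^{2/3}+|z_i(x)|\big)^{-1/2}
\end{equation}
both inside and outside the layers. Our main result is that this description
covers the whole miscible range of (\ref{sys}).

\begin{theo}\label{harmonic}
Let $d\ge1$ and $\alpha_0^2<\alpha_1\alpha_2$. Consider the condition
\begin{equation}\label{C}
\mu_1>\min(1,\theta_2)\,\mu_2\qquad\text{and}\qquad
\mu_2>\min(1,\theta_1)\,\mu_1 .
\end{equation}
\begin{itemize}
\item[(i)] If (\ref{C}) fails, then for every $\eps>0$ system (\ref{sys}) has
no positive solution. One component of the ground state vanishes. The other is
a scalar ground state, to which Theorem \ref{local} applies everywhere with
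$n=m=1$.
\item[(ii)] If (\ref{C}) holds, then (\ref{sys}) has exactly one positive
solution for small $\eps$. Every $x\in\R^d$ is $(m,\delta)$-regular with
$m\le2$, and (\ref{main}) holds. The constants $\delta,\eps_0,C$ are uniform
in $x\in\R^d$ and locally uniform in the parameters. The value $m=2$ is needed
only for $x$ near $0$ and parameters near the disk--annulus transition
\begin{equation}\label{trans}
\theta_j>1,\qquad\mu_k=\theta_j\mu_j,\qquad\{j,k\}=\{1,2\}.
\end{equation}
\end{itemize}
\end{theo}

The next theorem allows each component to have its own trap.

\begin{theo}\label{generic}
Let $n,d\ge1$ and let $b=\mu-\mathcal V(x)$ be smooth and confining, where
$\mu\in\R^n$. For every $\mu$ and $\eps\le1$, the ground state satisfies
\begin{equation}\label{univ}
\|u^2-\rho\|_{L^\infty(\R^d)}\le C\eps^{2/3}.
\end{equation}
For $\mu$ in an open set of full measure, every point is $(1,\delta)$-regular,
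and (\ref{main}) holds locally uniformly in $(x,\mu)$. Outside a fixed ball,
$u$ is exponentially small.
\end{theo}

We record two consequences for (\ref{sys}).

\begin{cor}\label{coro}
Assume $\alpha_0^2<\alpha_1\alpha_2$ and (\ref{C}).

(a) Suppose that (\ref{trans}) does not hold. Choose a piecewise constant
partition with $m=1$, and let
$\eta^{N,\alpha}(x)=\ell^{-|\alpha|}\partial^\alpha_yv^N(0)$. Then
$$\|\partial^\alpha\eta-\eta^{N,\alpha}\|_{L^p(\R^d)}
\lesssim\eps^{1+\frac23(N-|\alpha|)+\frac2{3p}},\qquad 2<p\le\infty .$$
For $p=2$ the bound holds with an extra factor $|\ln\eps|^{1/2}$.

(b) Let $\theta_1>1$ and let $\mu_2$ lie in a small fixed neighbourhood of
$\theta_1\mu_1$. Put $\kappa=\eps\sqrt{\theta_1-1}$, $\ell=\eps/\sqrt\kappa$
and $t=(\mu_2-\theta_1\mu_1)/\kappa$. Then, uniformly in $\mu_2$ and for
bounded $y$,
$$\eta_2(\ell y)=\Big(\frac{\alpha_1\kappa}{2(\alpha_1\alpha_2-\alpha_0^2)}\Big)^{1/2}
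\Phi_t(y)+O(\eps^{3/2}),$$
where $\Phi_t$ is the unique positive solution of
$\Delta\Phi+(t+|y|^2)\Phi-\Phi^3=0$ in $\R^d$. In particular, $\eta_2(0)$ is
exactly of order $\eps^{1/2}$ at the transition.
\end{cor}

\begin{rem}
For truncation orders $N\ge2$, the $L^p$ exponent for $\eta_1$ in \cite{G} is
at most $2+\beta(N-\frac32+\frac1p)$, where $\beta<2/3$ fixes the width of the
cut-offs. Our approximation has no cut-off, and (a) reaches the excluded value
$\beta=2/3$.
\end{rem}

\begin{rem}
Let $h$ be the positive solution of $h''+sh-h^3=0$ found by Hastings and
McLeod \cite{HM}. If $m=1$ and $K=\{k\}$, uniqueness for (\ref{model}) gives
$$v_k^0(0)=S^{-1/2}\,(\eps|\nabla\tilde b(x)|)^{1/3}\,
h\Big(\frac{\tilde b(x)}{(\eps|\nabla\tilde b(x)|)^{2/3}}\Big).$$
When the two radii in (\ref{sys}) collide, (\ref{model}) reduces to two
coupled Painlev\'e II equations. Where two boundaries cross transversally, it
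reduces to an elliptic system in two variables.
\end{rem}

\begin{rem}
The all-orders statement in Theorem \ref{generic} cannot hold for every $\mu$.
Take $n=1$ and $G=1$. If $b\le0$ and $b=0$ on $B_1$, the ground state is $0$.
Suppose instead that $b=0$ on $B_1$, $b\ge0$ on $B_2$ and $b>0$ on
$\partial B_2$. By (\ref{univ}) and the maximum principle, $u\ge\eps f$ in
$B_2$ for small $\eps$, where $f>0$ solves $\Delta f=f^3$ with $f=1$ on
$\partial B_2$. So the germ of $b$ at $0$ does not determine $u(0)$ up to
$o(\eps)$.

We do not treat $\alpha_0^2\ge\alpha_1\alpha_2$. There uniqueness itself can
fail: if all $\alpha_j$ are equal and $\mu_1=\mu_2$, system (\ref{sys}) is
invariant under rotations of $(\eta_1,\eta_2)$.
\end{rem}

The proof has two main ingredients. The first compares a stable solution
locally with any approximate solution, without assuming that they are close.
It combines the convexity behind the uniqueness proofs of \cite{BO,ANS} with
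Agmon's weights \cite{A}. The second is a set of estimates for (\ref{model})
that are uniform in $P(0)$. The system has no comparison principle in general,
so we apply the maximum principle to the classical Lyapunov function of
Lotka--Volterra systems \cite{Goh}. The elimination of the components in $I$
already appears in \cite{ANS,G}. Using a linearized potential at each point is
in the spirit of the Airy gas approximation \cite{KM}.

\subsection{Organization of the paper}

Section \ref{s2} contains the a priori estimates. The profiles $U_j,V_j$ are
constructed in Section \ref{s3}, and the truncated series are studied in
Section \ref{s4}. The results stated above are proved in Section \ref{s5}.

\paragraph{Notations.}
\begin{itemize}
\item The scalar product is $f\cdot g$. A vector is identified with a diagonal
matrix when needed. We write $B_r=B_r(0)$ and $\jb y=(1+|y|^2)^{1/2}$.
\item The constants $c,C>0$, and those implied by $\lesssim$ and $O$, depend
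only on the quantities listed in Theorem \ref{local} or in the statement being
proved. They never depend on $P(0)$.
\item We write $f\in\T$ if $|\partial^\alpha f(y)|\le
C_\alpha\jb y^{C_\alpha}$ on $\R^d$ for all $\alpha$, with such constants.
This class is closed under products and differentiation.
\end{itemize}

\section{A priori estimates}\label{s2}

The results of this section also apply with $S$ in place of $G$, since
$S\ge\lambda$.

\subsection{Comparison with an approximate solution}

\begin{lem}\label{compare}
Let $u$ be a stable solution of (\ref{gen}) near the closure of $B=B_r(x_0)$,
and let $v$ be any smooth $\R^n$-valued function there. Set $\phi=v-u$ and
$\mathcal R=-\eps^2\Delta v+q[v]v$. For every Lipschitz function $\chi$
vanishing outside $B$,
\begin{equation}\label{basic}
\int\eps^2|\nabla(\chi\phi)|^2+\chi^2q[v]\cdot\phi^2+\lambda\chi^2|v^2-u^2|^2
\le2\int\big(\eps^2|\nabla\chi|^2|\phi|^2+\chi^2\mathcal R\cdot\phi\big).
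\end{equation}
Suppose moreover that, on test functions in $B$,
\begin{equation}\label{gaphyp}
-\eps^2\Delta+q_i[v]+\lambda(v_i)_+^2\ge\gamma>0\qquad\text{for all }i,
\end{equation}
and that $\beta:=\sqrt\gamma/(4\eps)\ge2/r$. Then
\begin{equation}\label{agmon}
\|\phi\|_{L^2(B_{1/\beta}(x_0))}\le5e^{-\beta r}\|\phi\|_{L^2(B)}
+15\gamma^{-1}\|\mathcal R\|_{L^2(B)} .
\end{equation}
\end{lem}

\begin{proof}
Subtracting the equations gives
$$\mathcal R=-\eps^2\Delta\phi+\tfrac12(q[u]+q[v])\phi+\tfrac12(u+v)\,G(v^2-u^2).$$
Multiply by $2\chi^2\phi$, integrate, and use
$$-\int\chi^2\phi\cdot\Delta\phi=\int|\nabla(\chi\phi)|^2-|\nabla\chi|^2|\phi|^2 .$$
By stability, $\int\eps^2|\nabla(\chi\phi)|^2+\chi^2q[u]\cdot\phi^2\ge0$.
Dropping this quantity gives (\ref{basic}).

Since $u\ge0$, we have $(v_i^2-u_i^2)^2\ge(v_i)_+^2\phi_i^2$. Under
(\ref{gaphyp}), the left side of (\ref{basic}) is therefore at least
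$\gamma\|\chi\phi\|^2$, with norms in $L^2(B)$. Take
$\chi=(e^{-\beta|x-x_0|}-e^{-\beta r})_+$. Then
$2\eps^2|\nabla\chi|^2\le\frac\gamma4(\chi^2+e^{-2\beta r})$, and Young's
inequality yields
$$\tfrac\gamma2\|\chi\phi\|^2\le\tfrac\gamma4e^{-2\beta r}\|\phi\|^2
+\tfrac4\gamma\|\mathcal R\|^2 .$$
Finally, $\chi\ge e^{-1}-e^{-2}>1/5$ on $B_{1/\beta}(x_0)$.
\end{proof}

\subsection{Existence and uniqueness of the ground state}

\begin{prop}\label{exist}
For every smooth $b$ and $\eps>0$, (\ref{gen}) has a stable solution in
$\R^d$. Each component of a stable solution is positive or identically zero.
If $b$ is confining, the stable solution is unique and minimizes
$$\mathcal E(u)=\int\eps^2|\nabla u|^2-b\cdot u^2+\tfrac12u^2\cdot Gu^2 .$$
If moreover $\eps\le1$ and all $b_i\le-1$ outside $B_{R_0}$, then
\begin{equation}\label{decay}
|u(x)|^2\le Ce^{-(|x|-R_0)/\eps}\qquad\text{for }|x|\ge R_0 .
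\end{equation}
\end{prop}

\begin{proof}
The dichotomy follows from the strong maximum principle. Every solution
satisfies
\begin{equation}\label{kato}
\eps^2\Delta|u|^2\ge\tfrac{2\lambda}n|u|^4-2(\max_ib_i)|u|^2 .
\end{equation}
Let $\bar b=\max_i\sup_{B_r(x_0)}(b_i)_+$. Comparison with the
Keller--Osserman barrier $C(\bar b+\eps^2r^2(r^2-|x-x_0|^2)^{-2})$ gives
\begin{equation}\label{KO}
|u(x_0)|^2\le C(\bar b+\eps^2r^{-2}).
\end{equation}

Minimize $\mathcal E$ in $H^1_0(B_R)\cap L^4$. The energy does not increase if
each $u_i$ is replaced by $|u_i|$, or if $u$ is replaced by $u\min(1,M/|u|)$
with $M$ large. So there is a bounded nonnegative minimizer, which is a smooth
solution. It is stable: for a component that vanishes identically, this
follows from the second variation. By (\ref{KO}) and elliptic estimates, a
subsequence converges as $R\to\infty$ to a stable solution in $\R^d$. If $b$
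is confining, the same minimization works directly in $\R^d$.

For confining $b$, (\ref{KO}) shows that all solutions are bounded. By
(\ref{kato}), $\eps^2\Delta|u|^2\ge2|u|^2$ outside $B_{R_0}$. The maximum
principle gives (\ref{decay}), with $C$ depending on $\eps$ if $\eps>1$. If
$u$ and $v$ are both stable solutions, (\ref{basic}) gives
$\lambda\int\chi^2|v^2-u^2|^2\le2\eps^2\int|\nabla\chi|^2|v-u|^2$. Letting a
cut-off $\chi$ tend to $1$, we obtain $u=v$.
\end{proof}

\subsection{Local estimates}

Given $P(0)\in\R^n$, define the constant vectors
\begin{equation}\label{aw}
a=\sqrt{Z_G(P(0))_+},\qquad\bar w=Z_G(P(0))_-,\qquad
\omega=\sqrt{1+a^2+\bar w},
\end{equation}
and the operator $\mathcal A=1-\Delta+\bar w+2aGa$. The entries of $\omega$
may be large, and of very different sizes.

\begin{lem}\label{mikhlin}
Let $B'\Subset B$ be balls, $j\ge0$ and $1<p<\infty$. If $\psi$ is smooth and
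$\mathcal A\psi=\omega g+f$ in $B$, then
$$\|\omega\psi\|_{W^{j,p}(B')}+\|\psi\|_{W^{j+1,p}(B')}\lesssim
\|g\|_{W^{j,p}(B)}+\|f\|_{W^{j-1,p}(B)}+\|\psi\|_{W^{j,p}(B)} .$$
\end{lem}

\begin{proof}
The symbol $A(\xi)$ of $\mathcal A$ is symmetric and satisfies
$A(\xi)\ge c(\jb\xi^2+\omega^2)$. Let each of $X,Y$ be $\omega$ or $\jb\xi$.
Then $XA^{-1/2}$ and $A^{-1/2}Y$ are bounded, so
$\|XA^{-1-k}Y\|\lesssim\jb\xi^{-2k}$. Since $A-|\xi|^2$ is constant,
$\partial^\alpha_\xi A^{-1}$ is a combination of terms $\xi^\beta A^{-1-k}$
with $|\beta|=2k-|\alpha|$. Hence
$$\|\partial_\xi^\alpha(XA^{-1}Y)\|\le C_\alpha\jb\xi^{-|\alpha|}.$$
By Mikhlin's theorem \cite[Ch.~IV]{St}, such a multiplier is bounded on $L^p$,
with a norm controlled by finitely many $C_\alpha$. This proves the estimate
for compactly supported $\psi$. In general, apply it to $\zeta\psi$ with
$\zeta$ a cut-off, and use
$\|[\Delta,\zeta]\psi\|_{W^{j-1,p}}\lesssim\|\psi\|_{W^{j,p}(B)}$.
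\end{proof}

\begin{prop}\label{apriori}
Let $U$ be a stable solution of $\Delta U=U(GU^2-P)$ in $B_2$, where $P$ is
smooth and $\|P-P(0)\|_{C^{j+1}(B_2)}\le M$. Then
$$\|\omega(U-a)\|_{C^j(B_1)}\le C,$$
where $C$ depends only on $n,d,j,M$ and bounds for $G^{\pm1}$. In particular
$|U^2-a^2|\le C$ on $B_1$.
\end{prop}

\begin{proof}
Write $\psi=U-a$, $\Theta=U^2-a^2$, $P_1=P-P(0)$ and $Q=GU^2-P$. Thus
$Q=\bar w+G\Theta-P_1$.

\emph{First step: an $L^2$ bound.} Apply (\ref{basic}) with $\eps=1$ and
$v=a$, for which $q[v]=\bar w-P_1$ and $\mathcal R=-aP_1$. Take
$\chi=\zeta^2$, where $\zeta$ is a cut-off equal to $1$ on $B_{7/4}$. Both
$\psi_i^2$ and $a_i|\psi_i|$ are at most $|\Theta_i|$, so
$$\int\zeta^4\big(\bar w\cdot\psi^2+\lambda|\Theta|^2\big)\le C\int\zeta^2|\Theta| .$$
Therefore $\Theta$ and $\omega\psi$ are bounded in $L^2(B_{7/4})$.

\emph{Second step: an $L^\infty$ bound on $\psi$.} By the first step, there is
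a constant $s_0\ge1$ such that $U_i\not\equiv0$, and hence $U_i>0$, whenever
$a_i>s_0$. Let $\Lambda\ge2$ be a constant chosen below. Among the $n+1$
intervals $(s,\Lambda s]$ with $s=s_0,\Lambda s_0,\dots,\Lambda^ns_0$, one
contains no $a_i$. Fix that $s$. Set $\hat a_i=a_i$ if $a_i>s$, and
$\hat a_i=0$ otherwise. Put $\hat\psi=U-\hat a$ and $\hat\Theta=U^2-\hat a^2$,
and define
$$H=\sum_i\Big(U_i^2-\hat a_i^2-2\hat a_i^2\ln\frac{U_i}{\hat a_i}\Big),\qquad
D=\sum_i\Big(1+\frac{\hat a_i^2}{U_i^2}\Big)|\nabla U_i|^2 ,$$
where terms containing $\hat a_i=0$ are omitted. Since
$0\le t-1-\ln t\le(t-1)^2/t$, we have
\begin{equation}\label{Hb}
H\ge|\hat\psi|^2,\qquad\text{and}\qquad
H\le5|\hat\psi|^2\ \text{ wherever }U\ge\hat a/2 .
\end{equation}
A direct calculation gives
$$\Delta H=2\hat\Theta\cdot Q+2D,\qquad|\nabla H|^2\le8|\hat\psi|^2D .$$
By Young's inequality, the second relation implies
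$|\nabla H|^{4/3}\lesssim|\hat\psi|^4+D$. Also $Q=\bar w+G\hat\Theta+O(s^2)$,
$\hat\Theta\cdot\bar w=U^2\cdot\bar w\ge0$ and
$|\hat\psi|^4\le n|\hat\Theta|^2$. Hence
\begin{equation}\label{HJ}
\Delta H\ge c|\nabla H|^{4/3}+c|\hat\psi|^4-Cs^4,
\end{equation}
with $c,C$ independent of $s$ and $\Lambda$.

Let $\Psi=M_1((7/4)^2-|y|^2)^{-2}$, a barrier of the type used in \cite{LL}.
For a large constant $M_1$, we have $\Delta\Psi\le c|\nabla\Psi|^{4/3}+C$ in
$B_{7/4}$. The function $H-\Psi$ attains its maximum at an interior point
$y_0$. There $\nabla H=\nabla\Psi$ and $\Delta H\le\Delta\Psi$. So (\ref{HJ})
gives $|\hat\psi(y_0)|\le C_1s$, with $C_1\ge1$ independent of $\Lambda$.

Choose $\Lambda=2C_1$. Every nonzero $\hat a_i$ exceeds $\Lambda s$, so
$U(y_0)\ge\hat a/2$, and (\ref{Hb}) gives $H(y_0)\le C$. Thus
$|\hat\psi|^2\le H\le C+\Psi$, and $|\psi|\le C$ on $B_{3/2}$.

\emph{Third step: regularity.} The equation can be written as
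$\mathcal A\psi=\omega g+f$, with
$$g=\frac a\omega(P_1-G\psi^2),\qquad f=\psi\big(1+P_1-G\psi^2-2G(a\psi)\big).$$
We apply Lemma \ref{mikhlin} finitely many times, on shrinking balls. On
$B_{3/2}$, we have $|g|\le C$ and $|f|\le C(1+|\omega\psi|)$. Locally,
$L^{p_0}\subset W^{-1,p}$ for $2\le p_0\le p<\infty$ with $1/p_0\le1/p+1/d$.
Starting from the first step, repeated use of the lemma at order $0$ therefore
bounds $\omega\psi$ in $L^p$ and $\psi$ in $W^{1,p}$ for some $p>d$.

Now suppose that $\omega\psi$ is bounded in $W^{l-1,p}$ and $\psi$ in
$W^{l,p}$, with $1\le l\le j+1$. Then $g$ is bounded in $W^{l,p}$ and $f$ in
$W^{l-1,p}$, and the lemma raises $l$ by one. In the end $\omega\psi$ is
bounded in $W^{j+1,p}(B_1)\subset C^j(B_1)$.
\end{proof}

\section{Formal asymptotic expansions}\label{s3}

In Sections \ref{s31} and \ref{s32}, $P$ is a $\delta$-admissible polynomial
of degree at most $m$, with $\delta\le\Omega_P(0,1)\le1/\delta$. From now on
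$a,\bar w,\omega,\mathcal A$ are defined with $S$ in place of $G$. We set
$$Z(y)=Z_S(P(y)),\qquad\nu=\frac{2m}{m+2}<2,\qquad W_k(y)=|Z_k(y)|+\jb y^{-\nu}.$$
By equivalence of norms, $\Omega_P(\xi,r)$ is comparable to
$\sum_{1\le|\alpha|\le m}r^{|\alpha|}|\partial^\alpha P(\xi)|$. Consequently,
\begin{equation}\label{doubling}
cR\,\Omega_P(\xi,r)\le\Omega_P(\xi,Rr)\le CR^m\,\Omega_P(\xi,r)\qquad(R\ge1).
\end{equation}
Equation (\ref{model}), stability and $\delta$-admissibility are all preserved
by the rescaling
\begin{equation}\label{resc}
U\mapsto rU(y_0+r\,\cdot),\qquad P\mapsto r^2P(y_0+r\,\cdot).
\end{equation}

\subsection{The leading profile}\label{s31}

\begin{prop}\label{profile}
Equation (\ref{model}) has exactly one stable solution $U_0$, and $U_0$ is
positive. With $Q_0=SU_0^2-P$, we have
\begin{equation}\label{temp}
\omega(U_0-a),\quad U_0/\omega,\quad U_0^2-a^2,\quad Q_0-\bar w\ \in\ \T .
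\end{equation}
Moreover, on test functions in $\R^d$,
\begin{equation}\label{gap}
-\Delta+Q_{0,k}+\lambda U_{0,k}^2\ge cW_k\qquad\text{for all }k\in K.
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be any stable solution; one exists by Proposition \ref{exist}. Let
$Q=SU^2-P$.

\emph{Proof of (\ref{temp}).} Let $a_0,\omega_0$ be the vectors (\ref{aw})
associated with $P(y_0)$. Rescale by (\ref{resc}) with $r=\jb{y_0}^{-m}$ and
apply Proposition \ref{apriori}. This gives
$$|\partial^\alpha(\omega_0(U-a_0))(y_0)|\le C_\alpha r^{-2-|\alpha|}.$$
For real $s,s'$ we have $1+|s|\le(1+|s'|)(1+|s-s'|)$ and
$$\sqrt{1+|s|}\,\big|\sqrt{s_+}-\sqrt{s'_+}\big|\le2(1+|s-s'|).$$
Since $|Z(y_0)-Z(0)|\lesssim\jb{y_0}^m$, both $\omega/\omega_0$ and
$\omega(a-a_0)$ are $O(\jb{y_0}^m)$. Thus $\omega(U-a)\in\T$, which implies
the other assertions.

\emph{Positivity and a pointwise lower bound.} Suppose first that
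$\Omega_P(0,1)=1$. Let $R\ge1$ and $\Omega=\Omega_P(0,R)\ge\max(1,cR)$. By
(\ref{adm}), there is $y_1\in\overline{B_R}$ with
$Z_k(y_1)\ge Z_k(0)+\delta\Omega$. The derivatives of $P$ of positive order
are $O(\Omega)$ on $B_{3R}$. So Proposition \ref{apriori} applies at $y_1$
after rescaling with $r=\Omega^{-1/3}$, and gives
\begin{equation}\label{climb}
U_k(y_1)^2\ge Z_k(0)+\delta\Omega-C\Omega^{2/3}.
\end{equation}
Taking $R$ large shows that $U_k\not\equiv0$, so $U_k>0$. We claim that
\begin{equation}\label{pt}
Q_k(0)+C_2U_k(0)^2\ge c(1+|Z_k(0)|)
\end{equation}
for a large constant $C_2$. By (\ref{temp}), $|Q-\bar w|+|U^2-a^2|\le C_0$ at
the origin. Hence $Q_k(0)+U_k(0)^2\ge|Z_k(0)|-C_0$, which proves (\ref{pt}) if
$|Z_k(0)|\ge2C_0+1$. Otherwise, (\ref{climb}) gives $U_k(y_1)\ge1$ for a fixed
$R$, and $|Q_k|\le C$ on $B_{2R}$ by (\ref{temp}). Harnack's inequality for
$\Delta U_k=Q_kU_k$ yields $U_k(0)\ge c$. As $Q_k(0)\ge-C_0$, (\ref{pt})
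follows again.

For general $P$ and any $y_0$, choose $r$ with $r^2\Omega_P(y_0,r)=1$ and
rescale. We obtain $U_k>0$ and
$$Q_k(y_0)+C_2U_k(y_0)^2\ge c(r^{-2}+|Z_k(y_0)|).$$
Let $r_1=\max(r,1+|y_0|)$. Then $B_1\subset B_{r_1}(y_0)$, so
$\Omega_P(y_0,r_1)\ge\delta/2$. By (\ref{doubling}), $r^{-2}\ge c(r/r_1)^m$,
and therefore $r^{-2}\ge c\jb{y_0}^{-\nu}$. We have shown that
$Q_k+C_2U_k^2\ge cW_k$ on $\R^d$.

\emph{Proof of (\ref{gap}) and uniqueness.} We may assume $C_2\ge\lambda$.
Since $-\Delta+Q_k\ge0$,
$$-\Delta+Q_k+\lambda U_k^2\ge\frac\lambda{C_2}(-\Delta+Q_k+C_2U_k^2)\ge cW_k .$$
Let $U'$ be another stable solution. Apply (\ref{agmon}) in $B_r$ with $v=U$,
$u=U'$, $\mathcal R=0$ and $\gamma=cr^{-\nu}$. Both solutions grow at most
polynomially. Moreover $\beta r=c'r^{1-\nu/2}$ and $1/\beta\to\infty$. Letting
$r\to\infty$ gives $U'=U$.
\end{proof}

\subsection{The linearized operator}\label{s32}

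Let $\mathcal L\phi=-\Delta\phi+Q_0\phi+2U_0\,S(U_0\phi)$.

\begin{lem}\label{linear}
If $g\in\T$, the equation $\mathcal L\phi=\omega g$ has a unique solution of
polynomial growth. It satisfies $\omega\phi\in\T$.
\end{lem}

\begin{proof}
By (\ref{gap}) and $S\ge\lambda$, the quadratic form of $\mathcal L$ is at
least $c\int W\cdot\phi^2$. So the Dirichlet problem in $B_R$ has a solution
$\phi$. Test it with $\chi^2\phi$, where $\chi=(\Lambda+|y|)^{-M}$ and
$\Lambda\ge1$:
$$c\int\chi^2W\cdot\phi^2\le\int|\nabla\chi|^2|\phi|^2+\chi^2g\cdot\omega\phi .$$
We have $|\nabla\chi|^2\le M^2\Lambda^{\nu-2}\jb y^{-\nu}\chi^2$. Since
$\nu<2$, the first term on the right is absorbed for large
$\Lambda=\Lambda(M)$. Also $\omega_k^2=1+|Z_k(0)|\le C\jb y^{m+2}W_k(y)$.
Therefore
$$\int\chi^2\jb y^{-m-2}|\omega\phi|^2\lesssim\int\chi^2\jb y^{m+2}|g|^2\le C$$
for large $M$. Letting $R\to\infty$, we obtain a solution in $\R^d$ with
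$\|\omega\phi\|_{L^2(B_1(y_0))}\le C\jb{y_0}^C$ for all $y_0$.

With $\psi=U_0-a$, the equation reads
$$\mathcal A\phi=\omega\Big(g-\frac{2a}\omega S(\psi\phi)\Big)
+(1-Q_0+\bar w)\phi-2\psi\,S\Big(\frac{U_0}\omega\,\omega\phi\Big).$$
All coefficients of $\phi$ and $\omega\phi$ inside the two source terms are in
$\T$, by (\ref{temp}). Lemma \ref{mikhlin} with $p=2$ and induction on $j$
bound $\omega\phi$ in $H^j(B_{1/2}(y_0))$ by $C_j\jb{y_0}^{C_j}$. Hence
$\omega\phi\in\T$. Uniqueness follows from the same weighted estimate, with
$\chi$ multiplied by a cut-off $\zeta(y/R)$.
\end{proof}

\subsection{Calculation of the higher order terms}

Let $x$ be $(m,\delta)$-regular. Objects indexed by an empty set are omitted.
By (\ref{reduce}),
\begin{equation}\label{az}
\kappa a^2=\rho_K(x),\qquad\kappa\omega_k^2=\kappa+|z_k(x)| .
\end{equation}
Consider $v=(v_I,v_K,v_J)=(V,\sqrt\kappa U,0)$ as a function of $y$, with $b$
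evaluated at $x+\ell y$. Then $\eps^2\Delta_x=\kappa\Delta_y$ and
\begin{equation}\label{qK}
q_K[v]=\kappa SU^2-\tilde b+Eq_I[v].
\end{equation}
So (\ref{gen}) becomes $e_1=e_2=0$, where
\begin{align*}
e_1&=G_{II}\big(V^2-\rho_I(x)\big)+\kappa G_{IK}(U^2-a^2)
-\big(b_I(x+\ell y)-b_I(x)\big)-\kappa\,\frac{\Delta V}V,\\
e_2&=\Delta U-U\widehat Q,\qquad
\widehat Q=SU^2-\kappa^{-1}\tilde b(x+\ell y)+E\,\frac{\Delta V}V .
\end{align*}
Let $b^{[j]}(y)=\sum_{|\alpha|=j}\partial^\alpha b(x)y^\alpha/\alpha!$, and
define $\tilde b^{[j]}$ in the same way. The numbers $\sigma=\kappa/\ell$ and
$\tau=\ell^m/\kappa$ are bounded by (\ref{sizes}), and equal $1$ if $m=1$. We
treat them as parameters. Formally,
$$\kappa=\sigma\ell,\qquad
\kappa^{-1}\tilde b(x+\ell y)=P+\tau\sum_{j\ge1}\ell^j\tilde b^{[m+j]} .$$
Insert $U=\sum\ell^jU_j$ and $V=\sum\ell^jV_j$, and write
$$U^2-a^2=\sum_{j\ge0}\ell^j\Theta_j,\qquad
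\frac{\Delta V}V=\sum_{j\ge0}\ell^j\Xi_j,\qquad
\widehat Q=\sum_{j\ge0}\ell^jQ_j .$$
Since $V_0$ is constant, $\Xi_0=0$, and the equations hold at order zero. For
$j\ge1$ we have $Q_j=2S(U_0U_j)+F_j$, where
$$F_j=S\sum_{0<i<j}U_iU_{j-i}-\tau\tilde b^{[m+j]}+E\,\Xi_j .$$
The equations at order $j\ge1$ are
\begin{align}
2V_0V_j&=G_{II}^{-1}\big(b_I^{[j]}-\sigma G_{IK}\Theta_{j-1}+\sigma\Xi_{j-1}\big)
-\sum_{0<i<j}V_iV_{j-i},\label{recV}\\
\mathcal LU_j&=-U_0F_j-\sum_{0<i<j}U_iQ_{j-i}.\label{recU}
\end{align}

\begin{lem}\label{terms}
Equations (\ref{recV})--(\ref{recU}) determine unique functions $V_j,U_j$ of
polynomial growth. For $j\ge1$, the functions $V_j$, $\Xi_j$, $\omega U_j$,
$\Theta_j$ and $Q_j$ belong to $\T$.
\end{lem}

\begin{proof}
We have $\Theta_0\in\T$ and $V_0\ge\sqrt\delta$. Assume the assertion for
indices below $j$. Then (\ref{recV}) gives $V_j\in\T$, and so
$\Xi_j,F_j\in\T$. Since $U_0/\omega\in\T$, the right side of (\ref{recU}) has
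the form $\omega g$ with $g\in\T$. Lemma \ref{linear} gives $\omega U_j\in\T$.
Hence $U_0U_j\in\T$, and $\Theta_j,Q_j\in\T$.
\end{proof}

\section{Truncation of the asymptotic expansions}\label{s4}

We only need the truncated series on a ball of logarithmic size in $y$. Let
$L=|\ln\eps|^{m+2}$.

\begin{lem}\label{trunc}
Let $M\ge m$, and regard $v=v^M$ as a function on $B=B_{\ell L}(x)$. For small
$\eps$, we have on $B$
$$|v|\le C,\qquad|\mathcal R|=|-\eps^2\Delta v+q[v]v|\le C\ell^{M+1}L^C .$$
Moreover, (\ref{gaphyp}) holds in $B$ with $\gamma=c\kappa L^{-\nu}$.
\end{lem}

\begin{proof}
Write $v=(V,\sqrt\kappa U,0)$, and let $|y|\le L$. Functions in $\T$ are
$O(L^C)$ there, and $\ell L^C\to0$ for every $C$. By Lemma \ref{terms} and
(\ref{az}), $V\ge V_0/2$ and
\begin{equation}\label{rough}
v^2=\rho(x)+O(\ell L^C),\qquad q[v]=w(x)+O(\ell L^C).
\end{equation}
In particular $v$ is bounded. Taylor's formula for $b$, together with
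(\ref{recV}) for $j\le M+1$, gives
$$e_1=O(\ell^{M+2}L^C),\qquad
\widehat Q=\sum_{j=0}^M\ell^jQ_j+O(\ell^{M+1}L^C).$$
By (\ref{model}) and (\ref{recU}), the terms of order at most $M$ in $e_2$
cancel. These include all terms containing $Q_0$. Hence
$e_2=O(|\omega|\ell^{M+1}L^C)$. By the definition of $e_1$ and (\ref{qK}),
$$q_I[v]=\kappa\frac{\Delta V}V+e_1,\qquad q_K[v]=\kappa\widehat Q+Ee_1 .$$
It follows that
$$\mathcal R_I=Ve_1,\qquad\mathcal R_K=-\kappa^{3/2}e_2+v_K\,Ee_1,
\qquad\mathcal R_J=0 .$$
Since $\sqrt\kappa|\omega|\le C$, the bound on $\mathcal R$ follows.

For $i\in I\cup J$, (\ref{rough}) gives $q_i[v]+\lambda(v_i)_+^2\ge c$. For
$k\in K$, note that $e_1/\kappa=O(\ell L^C)$ because $M\ge m$, and that
$$(U)_+^2\ge U_0^2-2U_0|U-U_0|=U_0^2-O(\ell L^C)$$
componentwise. Thus
$$q_k[v]+\lambda(v_k)_+^2\ge\kappa\big(Q_{0,k}+\lambda U_{0,k}^2-C\ell L^C\big).$$
We conclude by (\ref{gap}), since $W_k\ge cL^{-\nu}$ for $|y|\le L$.
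\end{proof}

\section{Proof of the main results}\label{s5}

\subsection{Proof of Theorem \ref{local}}

Let $M\ge\max(m,N)$. By (\ref{KO}), $u$ is bounded on $B_{1/2}(x)$. Apply
(\ref{agmon}) with $v=v^M$, $r=\ell L$ and $\gamma=c\kappa L^{-\nu}$, as
allowed by Lemma \ref{trunc}. Here
$$\beta r=c'L^{1-\nu/2}=c'|\ln\eps|^2,\qquad 1/\beta\ge R\ell$$
for small $\eps$. So $e^{-\beta r}$ is smaller than every power of $\eps$.
Using (\ref{sizes}), the function $\phi(y)=u(x+\ell y)-v^M(y)$ satisfies
$$\|\phi\|_{L^2(B_R)}\lesssim\ell^{M-m-d/2}.$$
Elliptic estimates at scale $\eps$ give
$|\partial^\alpha u|\lesssim\eps^{-|\alpha|}$ on $B_{1/4}(x)$, and the
$y$-derivatives of $v^M$ are bounded on $B_R$. Hence
$\|\phi\|_{H^s(B_R)}\lesssim\kappa^{-s/2}\lesssim\ell^{-ms/2}$ for each
integer $s$. By Sobolev embedding and interpolation,
$$\|\phi\|_{C^j(B_R)}\lesssim\|\phi\|_{L^2(B_R)}^{1/2}
\|\phi\|_{H^{2j+2d}(B_R)}^{1/2}\lesssim\ell^{M/2-C_j},$$
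where the exponent $C_j$ does not depend on $M$. Take $j=|\alpha|$, and choose
$M$ so large that this is $O(\kappa\ell^{N+2})$.

It remains to estimate $v^M-v^N$ in $C^j(B_R)$. By Lemma \ref{terms}, its
components in $I$ are $O(\ell^{N+2})$, and its component $k\in K$ is
$O(\sqrt\kappa\,\ell^{N+1}/\omega_k)$. In view of (\ref{az}), this proves
(\ref{main}).\qed

\subsection{Criteria for regularity}

\begin{lem}\label{criteria}
Let $I,J,K$ be the sets of indices where $z_i(x_*)$ is positive, negative and
zero. Assume one of the following conditions.
\begin{itemize}
\item[(T)] For each $k\in K$ there is a unit vector $e$ such that
$\big(S_{FF}^{-1}\partial_e\tilde b_F(x_*)\big)_k>0$ for all $F$ with
$k\in F\subset K$.
\item[(D)] $K$ has one element, and the Hessian of $\tilde b$ at $x_*$ has a
positive eigenvalue.
\end{itemize}
Then there is $\delta>0$ such that all points near $x_*$ are
$(m,\delta)$-regular, with $m=1$ under (T) and $m=2$ under (D). This remains
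true under small perturbations of $G$, and of $b$ in $C^2$. Condition (T)
holds if $K=\emptyset$ or if $\nabla\tilde b(x_*)$ has rank $|K|$.
\end{lem}

\begin{proof}
We keep the partition fixed. The strict inequalities in (T) and (D), and the
signs of $z_I$ and $z_J$, persist uniformly under perturbation. They also give
$\Omega_T(0,1)\ge c$. It remains to check (\ref{adm}) for the Taylor
polynomial $T$.

Consider the convex set of $p\in\R^K$ for which $Z_S(p)_+$ has a given support
$F'$. Put $F=F'\cup\{k\}$. If $k\in F'$, then $Z_S(p)_k=(S_{FF}^{-1}p_F)_k$.
If $k\notin F'$, then
$$Z_S(p)_k=p_k-S_{kF'}S_{F'F'}^{-1}p_{F'}
=\frac{(S_{FF}^{-1}p_F)_k}{(S_{FF}^{-1})_{kk}} .$$
Under (T), the continuous piecewise affine function
$s\mapsto Z_S(T(\xi+se))_k$ therefore has slopes at least $c$. Since
$\Omega_T(\xi,r)\le Cr$, (\ref{adm}) follows. If $\nabla\tilde b(x_*)$ is
onto, choose $e$ so that $\partial_e\tilde b(x_*)$ is a positive multiple of
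the $k$-th basis vector. Then (T) holds because $(S_{FF}^{-1})_{kk}>0$.

Under (D), $Z_S$ is increasing, with slopes $1$ and $1/S$. Let
$X=\max_{|y-\xi|\le r}T(y)-T(\xi)$. Moving along an eigenvector of the
positive eigenvalue, with a suitable sign, gives $X\ge cr^2$. Moving along the
gradient gives $X\ge r|\nabla T(\xi)|-Cr^2$. Hence
$\Omega_T(\xi,r)\le r|\nabla T(\xi)|+Cr^2\le CX$.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}

Let $\ell=\eps^{2/3}$. Apply Proposition \ref{apriori} with $j=0$ to
$U=\ell^{-1/2}u(x+\ell\,\cdot)$ and $P=\ell^{-1}b(x+\ell\,\cdot)$. This gives
$|u^2-\rho|\le C\eps^{2/3}$ on bounded sets. Outside $B_{R_0}$ we have
$\rho=0$, and (\ref{decay}) applies. This proves (\ref{univ}) and the last
assertion.

For each pair of disjoint sets $I,K$ with $K\ne\emptyset$, we have
$$\tilde b=(\mu_K-E\mu_I)-(\mathcal V_K-E\mathcal V_I).$$
The linear map $\mu\mapsto\mu_K-E\mu_I$ is onto. By Sard's theorem, for almost
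every $\mu$, zero is a regular value of each of these finitely many maps
$\tilde b$. For such $\mu$, (T) holds at every point. Lemma \ref{criteria} and
compactness give a single $\delta$ valid on a large ball, for all nearby
$\mu$. Outside that ball we take $I=K=\emptyset$. Theorem \ref{local} now
applies.\qed

\subsection{Proof of Theorem \ref{harmonic}}

Throughout, $\{j,k\}=\{1,2\}$.

(i) Suppose that $\mu_k\le\theta\mu_j$, where $\theta=\min(1,\theta_j)$. Let
$u_k=0$, and let $u_j$ be the ground state of the remaining scalar equation.
Since $\alpha_0\ge\theta\alpha_j$ and $\theta\le1$, we have
$q_k[u]\ge\theta q_j[u]$. Therefore
$$-\eps^2\Delta+q_k[u]\ge\theta(-\eps^2\Delta+q_j[u])\ge0 .$$
So $u$ is stable. By Proposition \ref{exist} it is the ground state, and there
is no positive solution. The scalar problem satisfies (T), since
$\nabla b_j\neq0$ where $b_j=0$.

(ii) Let $x_*$ be a turning point. There are three cases.
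\begin{itemize}
\item $K=\{k\}$ and $I=\emptyset$. Then $\tilde b=\mu_k-|x|^2$ and $x_*\ne0$,
so (T) holds.
\item $K=\{k\}$ and $I=\{j\}$. Then
$\tilde b=\mu_k-\theta_j\mu_j+(\theta_j-1)|x|^2$ vanishes at $x_*$. If
$\theta_j\le1$, (\ref{C}) forces $\theta_j<1$ and $x_*\ne0$, so (T) holds. If
$\theta_j>1$, (T) holds unless $x_*=0$. That exception is exactly
(\ref{trans}), and there (D) holds.
\item $K=\{1,2\}$. Then $\mu_1=\mu_2=|x_*|^2$, and (\ref{C}) forces
$\alpha_0<\min(\alpha_1,\alpha_2)$. For $e=-x_*/|x_*|$, we have
$\partial_e\tilde b(x_*)=2|x_*|(1,1)$. The inequality in (T) is clear for
$F=\{k\}$. For $F=K$ it follows from
$$\big(G^{-1}(1,1)\big)_k=\frac{\alpha_j-\alpha_0}{2(\alpha_1\alpha_2-\alpha_0^2)}>0 .$$
\end{itemize}
Lemma \ref{criteria}, compactness and Theorem \ref{local} give (\ref{main}),
uniformly for $|x|\le2R_0$ and locally uniformly in the parameters. For larger
$|x|$, we take $I=K=\emptyset$. There (\ref{decay}) and elliptic estimates
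show that the ground state and its derivatives are $O(e^{-c|x|/\eps})$.

It remains to prove positivity. If $\rho_k\equiv0$, then
$w_k=\theta_j(b_j)_+-b_k\ge0$ everywhere. Evaluating at $x=0$ and at
$|x|^2=\mu_j$ gives $\mu_k\le\min(\theta_j,1)\mu_j$, which contradicts
(\ref{C}). So neither component of $\rho$ vanishes identically. By
(\ref{univ}), whose constant is locally uniform in the parameters, the same is
true of the ground state for small $\eps$. Proposition \ref{exist} shows that
it is positive, and that it is the only positive solution.\qed

\subsection{Proof of Corollary \ref{coro}}

(a) By the three cases above, the turning points form finitely many spheres of
positive radius. Each $z_i$ is piecewise affine in $|x|^2$. So on $B_{2R_0}$,
$|z_i|$ is at least a constant times the distance to these spheres. With
$\ell=\eps^{2/3}$, it follows that
$$\int_{B_{2R_0}}(\ell+|z_i|)^{-p/2}dx\lesssim
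\left\{\begin{array}{ll}\ell^{1-p/2}&\text{if }2<p<\infty,\\
|\ln\ell|&\text{if }p=2.\end{array}\right.$$
The pointwise error is at most $\ell^{-|\alpha|}$ times (\ref{m1}), and it is
exponentially small outside $B_{2R_0}$. This gives the result for all $p$.

(b) Apply Theorem \ref{local} at $x=0$, with $I=\{1\}$, $K=\{2\}$, $m=2$ and
$N=1$. Here $P=t+|y|^2$ and $S=2(\alpha_1\alpha_2-\alpha_0^2)/\alpha_1$, so
$U_0=S^{-1/2}\Phi_t$. Since $b_I^{[1]}=0$ and $\tilde b^{[3]}=0$, equations
(\ref{recV})--(\ref{recU}) give $V_1/\sigma\in\T$ and $U_1/\sigma\in\T$. As
$\sigma\ell=\kappa$, the term $\sqrt\kappa\,\ell U_1$ is $O(\eps^{3/2})$. The
remainder in (\ref{main}) is $O(\sqrt\kappa\,\ell^2)=O(\eps^{3/2})$ as
well.\qed

\begin{thebibliography}{99}
\bibitem{ANS} A. Aftalion, B. Noris, C. Sourdis, Thomas--Fermi approximation
for coexisting two component Bose--Einstein condensates and nonexistence of
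vortices for small rotation, \emph{Commun. Math. Phys.} 336 (2015), 509--579.
\bibitem{A} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations,
\emph{Nonlinear Anal.} 10 (1986), 55--64.
\bibitem{DPS} F. Dalfovo, L. Pitaevskii, S. Stringari, Order parameter at the
boundary of a trapped Bose gas, \emph{Phys. Rev. A} 54 (1996), 4213.
\bibitem{FF} A. L. Fetter, D. L. Feder, Beyond the Thomas--Fermi approximation
for a trapped condensed Bose--Einstein gas, \emph{Phys. Rev. A} 58 (1998),
3185.
\bibitem{G} C. Gallo, The ground state of two coupled Gross--Pitaevskii
equations in the Thomas--Fermi limit, arXiv:1407.4974.
\bibitem{GP} C. Gallo, D. Pelinovsky, On the Thomas--Fermi ground state in a
harmonic potential, \emph{Asymptot. Anal.} 73 (2011), 53--96.
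\bibitem{Goh} B. S. Goh, Global stability in many-species systems,
\emph{Amer. Naturalist} 111 (1977), 135--143.
\bibitem{HM} S. P. Hastings, J. B. McLeod, A boundary value problem associated
with the second Painlev\'e transcendent and the Korteweg--de Vries equation,
\emph{Arch. Rational Mech. Anal.} 73 (1980), 31--51.
\bibitem{KS} G. Karali, C. Sourdis, The ground state of a Gross--Pitaevskii
energy with general potential in the Thomas--Fermi limit, arXiv:1205.5997.
\bibitem{KM} W. Kohn, A. E. Mattsson, Edge electron gas,
\emph{Phys. Rev. Lett.} 81 (1998), 3487.
\bibitem{LL} J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with
singular boundary conditions and stochastic control with state constraints,
\emph{Math. Ann.} 283 (1989), 583--630.
\bibitem{P} J. Polo, V. Ahufinger, P. Mason, S. Sridhar, T. P. Billam,
S. A. Gardiner, Beyond Thomas--Fermi analysis of the density profiles of a
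miscible two-component Bose--Einstein condensate, arXiv:1502.05940.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}
\end{document}
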